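# The critical window and the exact success exponent of the online asymmetric binary perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jo and Lee identified the limiting density $\alpha_{\rm on}(\kappa)$ up to which online algorithms solve the asymmetric binary perceptron with $M$ Gaussian constraints and $N$ variables. We determine the optimal online success probability at finite $N$, up to a shift of the margin by $O(N^{-1/2}\log^2N)$. The transition occurs at $M=\alpha_{\rm on}N+O(\sqrt N\log^2N)$. Above it, the success probability is $e^{-NJ+o(N)}$, where $J>0$ is given by a variational formula and vanishes like $(\alpha-\alpha_{\rm on})^2/|\log(\alpha-\alpha_{\rm on})|$. The transition has the same location, to the same accuracy, for Rademacher and other bounded entries.

## 1. Introduction

Let $G\in\mathbb R^{M\times N}$ have i.i.d. entries and columns $g_1,\dots,g_N$. The entries are standard Gaussian unless stated otherwise. An online algorithm chooses $\sigma_k\in\{\pm1\}$ as a function of $g_1,\dots,g_k$. Randomization does not help, since the seed can be fixed. We study
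$$p(t)=p_{M,N}(t)=\sup_{\text{online}}P\Big(\min_{i\le M}(G\sigma)_i\ge t\Big).$$
The perceptron with margin $\kappa$ corresponds to $t=\kappa\sqrt N$.

We write $\|\cdot\|$ for the $L^2$ norm of a random variable, and $|\cdot|$, $|\cdot|_\infty$ for the Euclidean and maximum norms. The variable $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$.

A control $u$, progressively measurable for a Brownian motion $B$, *reaches* $\kappa$ if $B_1+\int_0^1u_t\,dt\ge\kappa$ almost surely. Put
$$E_\star(\kappa)=\inf\{\operatorname*{ess\,sup}_t\|u_t\|^2: u\text{ reaches }\kappa\},\qquad \alpha_{\rm on}(\kappa)=\frac{2}{\pi E_\star(\kappa)}.$$

### Previous results

Let $M/N\to\alpha$. The main theorem of Jo and Lee [JL1] states that $p(\kappa\sqrt N)\to1$ if $\alpha<\alpha_{\rm on}(\kappa)$, and that it does not tend to one if $\alpha>\alpha_{\rm on}(\kappa)$. It builds on the mean-field limit of online discrepancy due to Fiedler, Jackson, Lacker and Niles-Weed [FJLN].

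For the symmetric perceptron, Jo and Lee [JL2] later proved universality under a finite fourth moment. They also showed that the success probability tends to zero above the threshold. Their quantitative bounds concern achievability at a fixed distance from the threshold. Overlap-gap arguments [GKPX] rule out online algorithms for the symmetric problem at densities a constant factor above the threshold.

To my knowledge, no bound on the online critical window and no exact online success exponent were known for either model.

### New results

Put $c=E|Z|=\sqrt{2/\pi}$ and
$$\Lambda(\theta)=\log Ee^{\theta|Z|}=\tfrac12\theta^2+\log(2\Phi(\theta)),\qquad I(r)=\sup_{\theta\ge0}\{\theta r-\Lambda(\theta)\}.$$
The cost of a control is $\mathcal I_\alpha(u)=\int_0^1I(\sqrt\alpha\,\|u_t\|)\,dt$. Define
$$\kappa_h(\alpha)=\sup\{\kappa:\text{some }u\text{ with }\mathcal I_\alpha(u)\le h\text{ reaches }\kappa\},$$
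$$J(\alpha,\kappa)=\inf\{\mathcal I_\alpha(u):u\text{ reaches }\kappa\}.$$
The function $\kappa_0$ is the inverse of $\alpha_{\rm on}$ (Lemma 4).

**Conventions.** Fix $A,D\ge1$. Constants $C$ depend only on $A,D$ and may change from line to line. We assume $N\ge C$ and $1/A\le M/N\le A$, and we put
$$t_h=\sqrt N\,\kappa_h(M/N).$$

**Theorem 1.** For all $h\in[0,A]$ and $x\ge0$:

- **(a)** $p(t_h-C\log^2N)\ge(1-N^{-D})\,e^{-hN}$.
- **(b)** $p(t_h+C\log N+x)\le\exp\big(-hN-x^2/(C\log N)\big)$.

For $h=0$, the algorithm in (a) is deterministic. For each column it uses $O(M)$ arithmetic operations and $M$ evaluations of a scalar function. These $N$ functions depend only on $M,N,D$. We do not analyze the cost of precomputing them.

**Theorem 2.** Fix $\kappa\in\mathbb R$ and write $\alpha_{\rm on}=\alpha_{\rm on}(\kappa)$. Constants may now depend on $\kappa$.

1. *Critical window.* If $M\le\alpha_{\rm on}N-C\sqrt N\log^2N$, then $p(\kappa\sqrt N)\ge1-N^{-D}$. If $M\ge\alpha_{\rm on}N+C\sqrt N\log N$, then $p(\kappa\sqrt N)\le N^{-D}$.
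2. *Exact exponent.* If $M/N\to\alpha\in(0,\infty)$, then $-\frac1N\log p(\kappa\sqrt N)\to J(\alpha,\kappa)$. This limit is positive exactly when $\alpha>\alpha_{\rm on}$.
3. *Critical behavior.* As $\varepsilon\downarrow0$, $J(\alpha_{\rm on}+\varepsilon,\kappa)\asymp\varepsilon^2/\log(1/\varepsilon)$.

**Theorem 3.** Suppose instead that the entries have mean $0$, variance $1$, and absolute value at most $K\le N^{1/6}$. Then, with the same $t_0$,
$$p(t_0-CK^3\log^2N)\ge1-N^{-D},\qquad p(t_0+CK^3\log^2N)\le N^{-D}.$$
For a fixed law with mean $0$, variance $1$ and a finite exponential moment of its absolute value, the same holds with error $O(\log^5N)$.

**Sharpness.** In the Gaussian case the window in the margin $\kappa$ has width $N^{-1/2+o(1)}$. Theorem 1 gives the upper bound. For the lower bound, Nazarov's inequality [CCK] states that for $y\in\mathbb R^M$ and a standard Gaussian vector $g$,
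$$P\big(\min_i(y_i+g_i)\in[t,t+s)\big)\le s(\sqrt{2\log M}+2).$$
Applying it to both signs of the last column gives $p(t)-p(t+s)\le Cs\sqrt{\log N}$. (Anti-concentration of the last columns is also used in [LS].) The factor $\log N$ in the exponent of Theorem 1(b) cannot be improved either; see Section 6.

**Method and credit.** We solve a discrete-time control problem for a single row. Its optimal drift is proportional to a martingale, as in the duality theory of [FJLN]. The key new estimate, Lemma 5, shows that this drift has total energy $O(\log N)$ with very high probability. The drift gives the algorithm, through the sign-flip coupling of [FJLN, Lemma 4.7]. The martingale gives the converse.

The use of relative entropy is in the spirit of [DE]. Conditioning on the sign in Section 7 follows [JL2].

## 2. Preliminaries

From [JL1, Lemma 2.3 and §5.3] we use only the following:
$$0<E_\star(\kappa)<\infty,\qquad E_\star(-x)\le(4+o(1))\,x^2\Phi(-x)\quad(x\to\infty).\tag{1}$$

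Besides the inequalities of Bernstein, Azuma and McDiarmid, we use three standard facts.

- **(E)** $E_QU\le \mathrm{KL}(Q|P)+\log E_Pe^U$. In particular, if $U$ is sub-Gaussian under $P$ with variance proxy $s^2$, then $E_QU\le E_PU+s\sqrt{2\,\mathrm{KL}(Q|P)}$.
- **(T)** [Tal] A law $\nu$ on $\mathbb R^M$ can be coupled to the standard Gaussian law $\gamma$ with mean squared distance at most $2\,\mathrm{KL}(\nu|\gamma)$. The successive quantile coupling achieves this, and it depends measurably on $\nu$.
- **(P)** [Pis] For Lipschitz $F$, $Ee^{F(Z)-EF(Z)}\le Ee^{\pi^2F'(Z)^2/8}$.

We have $\Lambda'(\theta)=\theta+\varphi(\theta)/\Phi(\theta)$. Thus $\Lambda'(0)=c$ and $\Lambda'(\theta)/\theta$ decreases on $(0,\infty)$. On $[0,\infty)$ we have $1/C\le\Lambda''\le1$, because $\Phi$ is log-concave and $\Lambda''$ is positive, continuous and tends to $1$.

The function $I$ is convex, vanishes on $[0,c]$, and increases strictly afterwards. It satisfies $I'(\Lambda'(\theta))=\theta$ and
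$$r^2/2-\log2\le I(r)\le r^2/2,\qquad I(\Lambda'(\theta))\le\theta^2/2.\tag{2}$$
Since $I'(r)/r$ is nondecreasing, the map $s\mapsto I(\sqrt s)$ is also convex.

**Lemma 4.** The function $\kappa_h(\alpha)$ is locally bounded on $\{h\ge0,\alpha>0\}$. It is concave and strictly increasing in $h$. It is locally Lipschitz in $\alpha$, uniformly for bounded $h$. Moreover $\kappa_0(\alpha_{\rm on}(\kappa))=\kappa$, and
$$\kappa_0(\alpha')-\kappa_0(\alpha)\ge c\,(\alpha'^{-1/2}-\alpha^{-1/2})\qquad(\alpha'<\alpha).\tag{3}$$

*Proof.* If $u$ has cost at most $h$ and reaches $\kappa$, then (2) gives $\kappa\le\int_0^1\|u_t\|dt\le\sqrt{2(h+\log2)/\alpha}$. A locally uniform lower bound follows from (1).

Write $u=\alpha^{-1/2}w$. The cost becomes $\int_0^1 I(\|w_t\|)dt$, which is convex in $w$. Taking convex combinations of controls shows that $\kappa_h(\alpha)$ is concave in $h$ and, separately, in $\alpha^{-1/2}$. The latter gives the Lipschitz bound. As a function of $h$ it is concave, nondecreasing and, by (1), unbounded. Hence it is strictly increasing.

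Cost zero means $\|u_t\|\le c/\sqrt\alpha$ for almost every $t$. Adding a constant drift gives (3). Finally, $\kappa_0(\alpha)\ge\kappa$ for $\alpha<\alpha_{\rm on}(\kappa)$, and $\kappa_0(\alpha)\le\kappa$ for $\alpha>\alpha_{\rm on}(\kappa)$. Continuity gives $\kappa_0(\alpha_{\rm on}(\kappa))=\kappa$. ∎

## 3. The one-row problem

Put $H=hN$ and $\delta=N^{-D-10}$. Unless indicated otherwise, $k$ ranges over $0,\dots,N-1$.

Let $\zeta_1,\dots,\zeta_N$ be independent standard normal variables, with filtration $\mathcal F_k$ and partial sums $B_k$. A sequence $b_k\in L^2(\mathcal F_k)$ is *admissible* if $\sum_kI(\sqrt M\|b_k\|)\le H$. Put $X_k=B_k+\sum_{j<k}b_j$ and
$$V=\max_{a\in\mathbb R,\ b\text{ admissible}}\big\{a-\delta^{-1}E(a-X_N)_+\big\}.$$
This is the conditional value-at-risk functional of [RU].

The admissible set is closed, bounded and convex in a Hilbert space. The objective is concave and continuous, and it tends to $-\infty$ as $|a|\to\infty$, uniformly in $b$. Hence a maximizer exists. Fix one, $(a,b)$.

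### 3.1 Optimality conditions

The variable $X_N$ has a density, so differentiating in $a$ gives $P(X_N<a)=\delta$. Define
$$Y_N=\delta^{-1}\mathbf 1_{\{X_N<a\}},\qquad Y_k=E[Y_N\mid\mathcal F_k],\qquad \eta_k=\|Y_k\|/\sqrt M,\qquad S=\sum_k\eta_k^2.$$
Then $0\le Y_k\le1/\delta$ and $EY_k=1$. The $\eta_k$ are nondecreasing, with $\eta_0=M^{-1/2}$ and $\eta_{N-1}\le\delta^{-1/2}\eta_0$.

Differentiating in the control shows that $b$ maximizes $\sum_kEY_kb'_k$ over admissible $b'$. Let $\tau\ge0$ solve $\sum_kI(\Lambda'(\tau\eta_k))=H$, and put $r_k=\Lambda'(\tau\eta_k)\ge c$.

With $s_k=\sqrt M\|b_k'\|$, Cauchy–Schwarz gives $EY_kb_k'\le\eta_ks_k$. If $H=0$, then $s_k\le c=r_k$. If $H>0$, then $\tau\eta_ks-I(s)$ is uniquely maximized at $s=r_k$. In both cases $\sum\eta_ks_k\le\sum\eta_kr_k$, and the equality conditions give
$$b_k=\lambda_kY_k,\qquad\lambda_k=\frac{r_k}{M\eta_k},\qquad MEb_k^2=r_k^2,\qquad EY_Nb_k=r_k\eta_k.\tag{4}$$
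Consequently
$$V=EY_NX_N=EY_NB_N+\sum_kr_k\eta_k.\tag{5}$$

The $r_k$ are nondecreasing, so $(N-k)I(r_k)\le H$. Since $\Lambda'(\theta)/\theta$ decreases, the $\lambda_k$ are **nonincreasing**. We obtain
$$r_k^2\le2+\frac{2H}{N-k},\qquad b_0=\lambda_0\asymp N^{-1/2},\qquad\lambda_{N-1}\ge\delta^{1/2}\lambda_0.\tag{6}$$
Also $\|X_N\|\le C\sqrt N$ and $P(X_N\ge a)\ge\frac12$, so $a\le C\sqrt N$.

By (4), $b$ is a critical point of the strictly convex functional
$$E\Big[\delta^{-1}(a-X_N)_++\sum_k\frac{b_k^2}{2\lambda_k}\Big],$$
and hence its unique minimizer. Dynamic programming therefore gives $b_k=\beta_k(X_k)$, where $\beta_k(x)$ is the minimizing $y$ in the recursion
$$\phi_N(x)=\frac{(a-x)_+}{\delta},\qquad f_k(x)=E\phi_{k+1}(x+Z),\qquad\phi_k(x)=\min_y\Big\{f_k(x+y)+\frac{y^2}{2\lambda_k}\Big\}.$$
For $k<N$ these functions are smooth, nonnegative, convex and Lipschitz, with negative derivative. They satisfy
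$$\beta_k(x)=-\lambda_k\phi_k'(x)=-\lambda_kf_k'(x+\beta_k(x))>0.\tag{7}$$

### 3.2 The energy estimate

**Lemma 5.** There are numbers $\omega_k>0$ with $\sum_k\omega_k^2\le C\log^2N$ such that, with probability at least $1-\delta^3$,
$$b_k\le\omega_k\ \text{ for all }k,\qquad\sum_kb_k^2\le C\log N.\tag{8}$$
Moreover $c^2S\le\sum_kr_k^2\eta_k^2\le C\log N$.

*Proof.* Differentiating (7) gives $\phi_k''=f_k''/(1+\lambda_kf_k'')$, with $f_k''$ evaluated at $x+\beta_k(x)$. By backward induction, $\phi_k''\le1/\sum_{j\ge k}\lambda_j$. Thus $\psi_k=\lambda_k\phi_k$ satisfies
$$0\le\psi_k''\le L_k:=\frac{\lambda_k}{\sum_{j\ge k}\lambda_j}\le1.$$
Using $1-y\le\log(1/y)$, telescoping, and (6), we get
$$\sum_kL_k\le1+\log(N\lambda_0/\lambda_{N-1})\le C\log N.$$
A nonnegative function with second derivative at most $L$ satisfies $(\psi')^2\le2L\psi$. Hence
$$b_k^2\le2L_k\psi_k(X_k).\tag{9}$$

We first bound $\psi_0(0)$. Take $x=C\sqrt{N\log N}$. Using the zero control gives $\psi_0(x)\le\lambda_0\delta^{-1}E(a-x-B_N)_+\le1$. By convexity, $\psi_0(0)\le1+b_0x\le C\log N$.

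Now let $k\le N-2$, condition on $\mathcal F_k$, and put $z=X_k+b_k$. Because $\lambda_{k+1}\le\lambda_k$,
$$E\psi_{k+1}(z+Z)\le\lambda_kf_k(z)=\psi_k(X_k)-b_k^2/2,\qquad|E\psi_{k+1}'(z+Z)|\le b_k.$$
The second bound gives $|\psi_{k+1}'(z+Z)|\le b_k+L_{k+1}(|Z|+1)$. Apply (P) to $F=\psi_{k+1}(z+\cdot)/12$, for which
$$\frac{\pi^2}8F'(Z)^2\le\frac{b_k^2+L_{k+1}^2(|Z|+1)^2}{48}.$$
This yields
$$E\big[e^{\psi_{k+1}(X_{k+1})/12}\mid\mathcal F_k\big]\le\exp\Big(\frac{\psi_k(X_k)}{12}-\frac{b_k^2}{48}+CL_{k+1}\Big).$$
Iterating, we find for every $k<N$ that
$$E\exp\Big(\frac{\psi_k(X_k)}{12}+\frac1{48}\sum_{j<k}b_j^2\Big)\le N^C.$$

Put $U=\max_k\psi_k(X_k)+\sum_kb_k^2$. Using (9) for $b_{N-1}$, we conclude that $Ee^{U/60}\le N^C$. Markov's inequality and (9) give (8), with $\omega_k=C\sqrt{L_k\log N}$.

Finally, $Y_N$ is a probability density bounded by $1/\delta$. By (4), Jensen's inequality and (E),
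$$\sum_kr_k^2\eta_k^2\le EY_NU\le60\big(\log(1/\delta)+C\log N\big).\qquad∎$$

### 3.3 Comparison with the Brownian problem

**Lemma 6.** We have $t_h-C\sqrt{\log N}\le V\le a\le t_h+C\sqrt{\log N}$.

*Proof.* Let $\mathsf v(n)$ be the supremum of the levels reached at time $n$ by Brownian controls with $\int_0^nI(\sqrt M\|u_t\|)dt\le H$. By scaling, $\mathsf v(n)=\sqrt n\,\kappa_{H/n}(M/n)$. Concavity and local boundedness give $0\le\kappa_{h''}-\kappa_{h'}\le C(h''/h'-1)$ for $0<h'<h''\le 2A$. With Lemma 4, this gives $\mathsf v(N\pm1)=t_h+O(1)$. Regard the $\zeta_k$ as the unit increments of the Brownian motion.

*Lower bound.* Take such a control $u$ reaching $\mathsf v(N-1)-1$ at time $N-1$. Put $b_0'=0$ and $b_k'=E[\int_{k-1}^ku_t\,dt\mid\mathcal F_k]$ for $k\geq1$. This control is admissible by Jensen's inequality. Conditioning on $\mathcal F_N$ instead of $\mathcal F_k$ gives the same $b_k'$, so
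$$X_N'\ge\mathsf v(N-1)-1+\zeta_N.$$
The choice $a'=\mathsf v(N-1)-C\sqrt{\log N}$ now gives $V\ge a'-1$.

*Upper bound.* Clearly $V\le a$. Use the drift $b_k$ on $[k,k+1)$, and append a correction block as in [JL1]. On $[N,N+1]$ use the drift $(a-X_N)_++w_t$, where
$$\|w_t\|\le1/N,\qquad B_{N+1}-B_N+\int_N^{N+1}w_t\,dt\ge-C\sqrt{\log N}.$$
Such a $w$ exists by (1). Since $X_N\ge B_N$, Cauchy–Schwarz gives
$$E(a-X_N)_+^2\le\delta^{1/2}\big(E(a-B_N)_+^4\big)^{1/2}\le N^{-2}.$$
The added drift has norm at most $2/N\le c/\sqrt M$, so it costs nothing. Hence $\mathsf v(N+1)\ge a-C\sqrt{\log N}$. ∎

## 4. The algorithm: proof of Theorem 1(a)

Let $\nu_k$ be the law with density $e^{\tau\eta_k|z|-\Lambda(\tau\eta_k)}\varphi(z)$. Let $\pi_k$ be the increasing odd map carrying $\nu_k$ to $N(0,1)$. The tilt increases $|z|$ stochastically, so $|\pi_k(z)|\le|z|$. For $h=0$, $\pi_k$ is the identity.

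The algorithm keeps a vector $\mathbf X_k\in\mathbb R^M$, starting from $\mathbf X_0=0$. When $g_{k+1}$ arrives, it computes
$$\mathbf b_k=(\beta_k(X_{k,i}))_{i\le M},\qquad v_k=\mathbf b_k/|\mathbf b_k|,\qquad z_k=\langle v_k,g_{k+1}\rangle,$$
and outputs $\sigma_{k+1}=\operatorname{sign}z_k$. It then updates
$$\boldsymbol\zeta_{k+1}=\pi_k(z_k)v_k+\sigma_{k+1}(g_{k+1}-z_kv_k),\qquad\mathbf X_{k+1}=\mathbf X_k+\mathbf b_k+\boldsymbol\zeta_{k+1}.$$

Define $Q$ by $dQ/dP=\prod_ke^{\tau\eta_k|z_k|-\Lambda(\tau\eta_k)}$. Under $Q$ and given the past, $z_k$ has law $\nu_k$, and $g_{k+1}-z_kv_k$ is an independent standard Gaussian vector on $v_k^\perp$. Therefore
$$\mathrm{KL}(Q|P)=\sum_kI(r_k)=H,$$
and the $\boldsymbol\zeta_k$ are independent standard Gaussian vectors under $Q$. The coordinates of $\mathbf X$ are thus independent copies of the optimal process $X$. We work under $Q$.

We have $\sigma_{k+1}g_{k+1}=\boldsymbol\zeta_{k+1}+\Delta_kv_k$, where $\Delta_k=|z_k|-\pi_k(z_k)\ge0$. Given the past, $\Delta_k$ has mean $r_k$ and second moment at most $4(r_k^2+1)\le Cr_k^2$.

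Put $\epsilon_k=(1-r_k/|\mathbf b_k|)_+$. Then $v_{k,i}\ge(1-\epsilon_k)b_{k,i}/r_k$, so
$$(G\sigma)_i\ge X_{N,i}-\sum_k\epsilon_kb_{k,i}-R_i,\qquad R_i=\sum_k(1-\epsilon_k)b_{k,i}\Big(1-\frac{\Delta_k}{r_k}\Big).\tag{10}$$
The following three statements hold simultaneously, outside an event of probability $CN\delta$.

* Every row satisfies (8) and $X_{N,i}\ge a$.
* Every $R_i$ is at most $C\log N$. Indeed, $Ee^{EW-W}\le e^{EW^2/2}$ for $W\ge0$. Applying this conditionally at each step gives $E\exp(R_i-C\sum_kb_{k,i}^2)\le1$. Now use Markov's inequality and (8).
* For every $k$,
$$\epsilon_k\le C\omega_k\sqrt{\log N}.\tag{11}$$
Indeed, the variables $b_{k,i}^2\mathbf 1_{\{b_{k,i}\le\omega_k\}}$ are independent over $i$, lie in $[0,\omega_k^2]$, and have total mean at most $r_k^2$. By Bernstein's inequality, their sum is at most $(r_k+\omega_k\sqrt{\log(1/\delta)})^2$ with probability at least $1-\delta$.

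By Cauchy–Schwarz, (8) and (11) give $\sum_k\epsilon_kb_{k,i}\le C\log^2N$. By (10) and Lemma 6, the event $\mathcal S=\{\min_i(G\sigma)_i\ge t_h-C\log^2N\}$ has probability $q=Q(\mathcal S)\ge1-CN\delta$.

The data processing inequality gives
$$H\ge q\log\frac{q}{P(\mathcal S)}+(1-q)\log(1-q).$$
Hence $-\log P(\mathcal S)\le H+CN^2\delta\le H+N^{-D}$. ∎

## 5. The converse: proof of Theorem 1(b)

Fix a deterministic online algorithm. Suppose $\mathcal S=\{\min_i(G\sigma)_i\ge t\}$ has probability $e^{-H'}>0$. We work under $Q=P(\cdot\mid\mathcal S)$.

Let $H_k$ be the relative entropy of the conditional law of $g_{k+1}$ given the past, with respect to its law under $P$. By the chain rule, $\sum_kEH_k=H'$. Define $s_k\ge c$ by $I(s_k)=EH_k$.

**Step 1: decomposing a signed column.** Let $m_k$ be the conditional mean of $\sigma_{k+1}g_{k+1}$, and put $\mu_k^2=E|m_k|^2$. Applying (E) to $\theta|\langle m_k/|m_k|,g_{k+1}\rangle|$ gives $\theta|m_k|\le H_k+\Lambda(\theta)$. Thus $I(|m_k|)\le H_k$. Since $I(\sqrt{\cdot})$ is convex, $\mu_k\le s_k$.

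If $g_{k+1}$ has conditional density $f$ relative to $\gamma$, then $\sigma_{k+1}g_{k+1}$ has density
$$f(y)\mathbf 1_{\{\sigma(y)=1\}}+f(-y)\mathbf 1_{\{\sigma(-y)=-1\}}.$$
Its relative entropy is at most $H_k+\log2$, because $(u+w)\log(u+w)\le u\log u+w\log w+(u+w)\log2$.

Applying (T) at each step, we can therefore write
$$\sigma_{k+1}g_{k+1}=\boldsymbol\zeta_{k+1}+m_k+e_{k+1}.$$
Here $\boldsymbol\zeta_{k+1}$ is standard Gaussian and independent of the past, and $e_{k+1}$ is a martingale difference. By (2),
$$E|e_{k+1}|^2\le2EH_k+2\log2-\mu_k^2\le s_k^2-\mu_k^2+2.$$

**Step 2: testing the constraints.** Let $\mathbf Y_k\in\mathbb R^M$ be obtained by evaluating $Y_k$ on each row of $(\boldsymbol\zeta_1,\dots,\boldsymbol\zeta_k)$. It is a martingale in the full filtration, and $E|\mathbf Y_k/M|^2=\eta_k^2$. We stop it at time $N-1$. Accordingly, set $\eta_N=\eta_{N-1}$, $r_N=r_{N-1}$ and $d_k=(\eta_{k+1}^2-\eta_k^2)^{1/2}$.

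All constraints hold $Q$-almost surely, and each coordinate of $\mathbf Y_{N-1}$ is nonnegative with mean one. Hence
$$\begin{aligned}t\le\frac1ME\langle\mathbf Y_{N-1},G\sigma\rangle&\le EY_{N-1}B_N+\sum_k\Big(\eta_k\mu_k+d_k\sqrt{s_k^2-\mu_k^2+2}\Big)\\&\le EY_{N-1}B_N+\sum_k\eta_{k+1}s_k+\sqrt2\sum_kd_k.\end{aligned}$$
The last step is Cauchy–Schwarz in $\mathbb R^2$.

Since $\sum_k(N-k)d_k^2\le\sum_{k=0}^N\eta_k^2\le2S$, Lemma 5 gives
$$\sum_kd_k\le\Big((1+\log N)\sum_{k=0}^N\eta_k^2\Big)^{1/2}\le C\log N.\tag{12}$$
By (E),
$$EY_{N-1}B_N=EY_NB_N-EY_N\zeta_N\le EY_NB_N+C\sqrt{\log N}.\tag{13}$$
Lemma 5 also gives $r_N\eta_N\le C\sqrt{\log N}$. Together with (5) and Lemma 6, these bounds show that $t\ge t_h+C\log N+x$ implies
$$\sum_{k=0}^N\eta_k(s_{k-1}-r_k)\ge x,\qquad\text{where }s_{-1}=0.\tag{14}$$

**Step 3: the entropy cost.** Let $\theta\ge0$. We have $\Lambda''\le1$ and $\Lambda(\tau\eta_k)=\tau\eta_kr_k-I(r_k)$. Therefore, for every $s\ge0$,
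$$(\tau+\theta)\eta_ks-I(s)\le\Lambda((\tau+\theta)\eta_k)\le(\tau+\theta)\eta_kr_k-I(r_k)+\theta^2\eta_k^2/2.$$
Take $s=s_{k-1}$, sum over $0\le k\le N$, and use (14). This gives $\theta x\le H'-H+\theta^2S$. With $\theta=x/(2S)$,
$$H'\ge H+\frac{x^2}{4S}\ge hN+\frac{x^2}{C\log N}.\qquad∎$$

## 6. Critical behavior and the proof of Theorem 2

**Proposition 7.** As $h\downarrow0$, uniformly for $\alpha$ in compact subsets of $(0,\infty)$,
$$\kappa_h(\alpha)-\kappa_0(\alpha)\asymp\sqrt{h\log(1/h)}.$$

*Proof.* Take $D=1$, $N=\lceil h^{-2}\rceil$ and $M=\lceil\alpha N\rceil$. Then $\sqrt N\le H\le2\sqrt N$. By Lemma 4, it suffices to prove $t_h-t_0\asymp\sqrt{H\log N}$.

*Upper bound.* Theorem 1(a) at $h$ and Theorem 1(b) at $0$ give
$$\tfrac12e^{-H}\le\exp\Big(-\frac{(t_h-t_0-C\log^2N)_+^2}{C\log N}\Big).$$
Hence $t_h-t_0\le C\sqrt{H\log N}$.

*Lower bound.* Keep the notation of Section 3 for the parameter $h$. Let $V^0$ and $X^0$ be the value and optimal process for the parameter $0$. Since $0\le Y_N\le1/\delta$ and $EY_N=1$,
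$$V^0\le EY_NX_N^0\le EY_NB_N+c\sum_k\eta_k.$$
By (5) and $\Lambda''\ge1/C$,
$$V-V^0\ge\sum_k\eta_k(r_k-c)\ge\tau S/C.$$
By (2), $H\le\tau^2S/2$. Thus $V-V^0\ge\sqrt{HS}/C$. By Lemma 6, it remains to prove $S\ge(\log N)/C$.

Fix $R>0$, and put $q=\Phi(-R-1)$ and $n=N-k$. Condition on $\mathcal F_k$ and suppose $X_k\le a+R\sqrt n$. With probability $q$ we have $B_N-B_k<-(R+1)\sqrt n$. In that case either $X_N<a$ or $\sum_{j\ge k}b_j\ge\sqrt n$.

For $j\ge k$ we have $E[b_j\mid\mathcal F_k]=\lambda_jY_k\le b_k$. Also $\lambda_k\ge\delta$ by (6). Markov's inequality therefore gives
$$q\le\delta Y_k+\sqrt n\,b_k\le2\sqrt n\,b_k\qquad\text{on }\{X_k\le a+R\sqrt n\}.$$
Let $\widehat P=P(\cdot\mid X_N<a)$. Under $\widehat P$ we have $X_k<a-(B_N-B_k)$. By (4),
$$r_k\eta_k=\widehat Eb_k\ge\frac q{2\sqrt n}\,\widehat P\big(B_N-B_k\ge-R\sqrt n\big).\tag{15}$$

Consider the $m\asymp\log N$ integers $j$ with $\sqrt N\le2^j\le N$, and put $Z_j=2^{-j/2}(B_N-B_{N-2^j})$. Under $P$, their covariance matrix $(2^{-|i-j|/2})$ has operator norm at most $6$. Hence $E\exp(\sum_jZ_j^2/24)\le2^{m/2}$. By (E), $\widehat E\sum_jZ_j^2\le C_1m$ for some constant $C_1$.

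Take $R^2=4C_1$. Then $\sum_j\widehat P(Z_j<-R)\le m/4$, so $\widehat P(Z_j\ge-R)\ge\frac12$ for at least half of the indices $j$. For each such $j$ and $n=2^j$, (6) and (15) give $\eta_{N-n}\ge1/(C\sqrt n)$. By monotonicity of $\eta$, the indices $N-n\le k<N-n/2$ contribute at least $1/C$ to $S$. These ranges are disjoint, so $S\ge(\log N)/C$. ∎

**Proof of Theorem 2.** Part 1 follows from Theorem 1 with $h=0$, together with (3) and $\kappa_0(\alpha_{\rm on})=\kappa$.

For part 2, use that $\kappa_h$ is strictly increasing in $h$. This gives $\kappa_h(\alpha)>\kappa$ for $h>J(\alpha,\kappa)$, and $\kappa_h(\alpha)<\kappa$ for $0\le h<J(\alpha,\kappa)$. Theorem 1 and continuity in $\alpha$ then give the limit. By Proposition 7, $\kappa_h$ is continuous at $h=0$. So $J>0$ exactly when $\kappa>\kappa_0(\alpha)$, that is, when $\alpha>\alpha_{\rm on}$.

In that case $\kappa_J(\alpha)=\kappa$. Lemma 4 gives $\kappa-\kappa_0(\alpha_{\rm on}+\varepsilon)\asymp\varepsilon$. Inverting Proposition 7 gives part 3. ∎

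Theorem 1 and Proposition 7 also give
$$-\log p(t_0+x)\asymp x^2/\log N\qquad(\log^3N\le x\le N^{1/3}).$$
Thus the factor $\log N$ in the exponent of Theorem 1(b) has the correct order.

## 7. Non-Gaussian entries: proof of Theorem 3

In this section $h=0$, and the entries have law $\mu$ supported in $[-K,K]$. Note that $K\ge1$. For a path $W$, we write $b_k(W)$ and $Y_k(W)$ for the variables of Section 3 evaluated at $\zeta_j=W(j)-W(j-1)$.

### 7.1 An online coupling with polylogarithmic terminal error

The usual Skorokhod coupling has error of order $N^{1/4}$. We need accuracy only at the final time. We obtain it by slightly rescaling each increment so as to correct the Brownian clock.

**Lemma 8.** Let $\xi_1,\dots,\xi_N\in[-4K,4K]^M$ be generated sequentially. Let $\mathcal G_k$ be the information available before $\xi_{k+1}$ is generated, including the paths constructed so far. Suppose each coordinate of $\xi_{k+1}$ has conditional mean $0$ and variance $1$. Fix a sign $\pm$.

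Using independent randomness, one can construct paths $W^i$ and times $T_k^i$ with the following properties.

1. Each $W^i$ is a Brownian motion. The time $T_k^i$ and the path up to that time are $\mathcal G_k$-measurable. The increments after $T_k^i$ form a Brownian motion independent of $\mathcal G_k$.
2. Given $\mathcal G_k$, the next segment of $W^i$ is a function of $\xi_{k+1,i}$ and of randomness private to row $i$. The initial segments are independent across rows.
3. With probability at least $1-\delta^3$, for all $i$ and all $k\le N$,
$$\pm(T_k^i-k)\ge0,\qquad\Big|W^i(N)-W^i(0)-\sum_{j=1}^N\xi_{j,i}\Big|\le CK^3\log^2N.$$

*Proof.* We omit the index $i$. For a large constant $C_2$, put
$$\ell=C_2K^2\log N,\quad N'=N+\ell^2,\quad n_k=\ell^2+\min(k,N-k),\quad\bar T_k=k\pm\ell\sqrt{n_k}.$$
Start $W$ at time $-\ell^2$, and run it as an independent Brownian motion until $T_0=\bar T_0=\pm\ell^2$.

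Write $\Gamma_k=T_k-\bar T_k$. As long as $|\Gamma_j|\le\ell\sqrt{n_j}/4$ for all $j\le k$, define $\rho_k>0$ by
$$\rho_k^2=\bar T_{k+1}-\bar T_k-\frac{\Gamma_k}{N'-k}.$$
After a violation, set $\rho_k=1$. In both cases $|\rho_k^2-1|\le\min(3/4,\,2\ell/\sqrt{n_k})$.

By Skorokhod's embedding [Obl], the conditional law of $\rho_k\xi_{k+1}$ is the law of a Brownian motion at its exit time $\vartheta_{k+1}$ from an independent random subinterval of $[-6K,6K]$. This time has mean $\rho_k^2$ and satisfies $Ee^{\vartheta_{k+1}/(36K^2)}\le C$.

After seeing $\xi_{k+1}$, sample this stopped path conditionally on its endpoint being $\rho_k\xi_{k+1}$. Append it to $W$, and put $T_{k+1}=T_k+\vartheta_{k+1}$. After step $N$, append an independent Brownian motion. Property 2 holds by construction. Property 1 follows from the strong Markov property, by backward induction on $k$.

Up to and including the first violation, solving the recursion for $\Gamma_k$ gives
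$$\Gamma_k=\sum_{j=1}^k\frac{N'-k}{N'-j}\,(\vartheta_j-\rho_{j-1}^2).$$
The squared weights sum to at most $\min(k,\,N'-k+1)\le2n_k$. By the martingale Bernstein inequality, the right side has absolute value at most $CK^2\sqrt{n_k}\log N$, except with probability $\delta^4$. For large $C_2$ there is then no violation. Hence $\pm(T_k-k)\ge0$ and $|T_N-N|\le2\ell^2$.

Finally, $W(T_N)-W(T_0)=\sum_k\rho_k\xi_{k+1}$. Since $\sum_k1/n_k\le C\log N$, Azuma's inequality gives
$$\Big|\sum_k(\rho_k-1)\xi_{k+1}\Big|\le CK\ell\log N.$$
The oscillation of $W$ on $[-\ell^2,\ell^2]$ and on $[N-2\ell^2,N+2\ell^2]$ is at most $C\ell\sqrt{\log N}$. Each of these bounds fails with probability at most $\delta^4$. A union bound proves property 3. ∎

### 7.2 The converse

Suppose $\mathcal S=\{\min_i(G\sigma)_i\ge t\}$ has probability at least $N^{-D}$. Define $Q$, $H_k$ and $m_k$ as in Section 5, and work under $Q$. Then $\sum_kEH_k\le D\log N$.

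Consider a sum of independent centered variables with total variance one. Its $W_1$ distance from $N(0,1)$ is at most a constant times the sum of the third absolute moments [CGS]. Hence $E_P|\langle y,g\rangle|\le c|y|+CK|y|_\infty$. McDiarmid's inequality and (E) now give
$$\langle y,m_k\rangle\le c|y|+CK|y|_\infty+K|y|\sqrt{2H_k}\qquad(y\in\mathbb R^M).\tag{16}$$
In particular $|m_k|^2\le CK^2(1+H_k)$. The same entropy argument, applied to $\sum_iy_i(g_{k+1,i}^2-1)$, gives
$$\sum_i\big(E[g_{k+1,i}^2\mid\text{past}]-1\big)^2\le CK^4H_k.$$
Let $\varsigma_{k,i}^2$ be the conditional variance of $\sigma_{k+1}g_{k+1,i}$. Since $|m_{k,i}|\le K$, the last two bounds give
$$\sum_i(\varsigma_{k,i}^2-1)^2\le CK^4(1+H_k).$$

If $\varsigma_{k,i}\ge\frac12$, put $\xi_{k+1,i}=(\sigma_{k+1}g_{k+1,i}-m_{k,i})/\varsigma_{k,i}$. Otherwise let $\xi_{k+1,i}$ be a fresh fair sign. Then
$$\sigma_{k+1}g_{k+1}=\xi_{k+1}+m_k+e_{k+1},$$
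where $e_{k+1}$ is a martingale difference. Its $i$th coordinate has conditional variance at most $C(\varsigma_{k,i}^2-1)^2$. Thus $E|e_{k+1}|^2\le CK^4\log N$.

Apply Lemma 8 with the minus sign. Put
$$\mathbf Y=(Y_{N-1}(W^i))_{i\le M},\qquad\widehat{\mathbf Y}_k=E[\mathbf Y\mid\mathcal G_k],\qquad\hat\eta_k^2=E|\widehat{\mathbf Y}_k/M|^2.$$
On $\{T_k^i\le k\}$, property 1 gives $\widehat Y_{k,i}=E[Y_{k\wedge(N-1)}(W^i)\mid\mathcal G_k]$. The complement has probability at most $\delta^3$, and $\widehat Y_{k,i}\le1/\delta$ always.

Apply conditional Jensen to the functions $y^2$ and $(y-\omega_k/\lambda_k)_+$. Using (4) and (8), we obtain
$$\hat\eta_k^2\le\eta_k^2+\delta\quad(k\le N),\qquad E|\widehat{\mathbf Y}_k/M|_\infty\le\omega_k\eta_k/c+\delta\quad(k<N).$$

As before, $t\le M^{-1}E\langle\mathbf Y,G\sigma\rangle$. We bound the three contributions to the right side.

* The $\xi$ terms contribute at most $EY_{N-1}B_N+CK^3\log^2N$, by property 3. The exceptional event adds at most $C\delta^{1/2}KN\le1$, by Cauchy–Schwarz.
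* By (16) and Lemma 5, the $m$ terms contribute at most
$$\sum_k\Big(c\hat\eta_k+CK(\omega_k\eta_k+\delta)+K\hat\eta_k\sqrt{2EH_k}\Big)\le c\sum_k\eta_k+CK\log^{3/2}N.$$
* By the argument for (12), the $e$ terms contribute at most
$$CK^2\sqrt{\log N}\,\sum_k(\hat\eta_{k+1}^2-\hat\eta_k^2)^{1/2}\le CK^2\log^{3/2}N.$$

By (13), (5) and Lemma 6, we conclude that $t\le t_0+CK^3\log^2N$.

### 7.3 The algorithm

**Lemma 9.** There is a universal $w_0>0$ with the following property. Let $|v|\le1$ and $|v|_\infty\le w$, where $0<Kw\le w_0$. Let $g\sim\mu^{\otimes M}$ be independent of $Z$, and put
$$\sigma=\operatorname{sign}\big(\langle v,g\rangle+sZ\big),\qquad s^2=1-|v|^2+Kw.$$
Conditionally on either value of $\sigma$:

* $g$ has density at most $3$ relative to $\mu^{\otimes M}$;
* each $g_i$ has density at least $\frac12$ relative to $\mu$;
* $\sigma g_i$ has mean $cv_i+O(Kw^2)$ and standard deviation $1+O(Kw)\ge\frac12$.

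*Proof.* The variable $R=\sum_{j\ne i}v_jg_j+sZ$ has variance $\varsigma^2\in[1,1+Kw]$. The third absolute moments of its non-Gaussian summands total at most $Kw$. The Gaussian summand can be split into arbitrarily small independent pieces.

The Berry–Esseen theorem and its characteristic function estimate [Pet, Ch. V] therefore give $P(R>0)=\frac12+O(Kw)$ and
$$|Ee^{\mathrm iuR}-e^{-\varsigma^2u^2/2}|\le CKw|u|^3e^{-u^2/3}\qquad\big(|u|\le1/(4Kw)\big).$$
For larger $|u|$, use $|Ee^{\mathrm iuR}|\le e^{-Kwu^2/2}$. By Fourier inversion, the density of $R$ is uniformly within $O(Kw)$ of $\varphi$.

For $\epsilon=\pm1$ and $|y|\le K$, it follows that
$$P(\sigma=\epsilon\mid g_i=y)=P(\epsilon R>0)+\epsilon v_iy\,\big(\varphi(0)+O(Kw)\big).$$
Averaging over $y$ gives $P(\sigma=\epsilon)=P(\epsilon R>0)+O(Kw^2)\ge\frac13$. Since $2\varphi(0)=c$, the conditional density of $g_i$ relative to $\mu$ is
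$$1+c\,\epsilon v_iy+O\big(Kw^2(1+|y|)\big).$$
All three claims follow. ∎

We now define a randomized online algorithm, without any claim about its running time. It builds the paths of Lemma 8 with the plus sign. Before column $k+1$, it sets $\bar b_{k,i}=b_k(W^i)$ if $T_k^i\ge k$ and $b_k(W^i)\le\omega_k$, and $\bar b_{k,i}=0$ otherwise. It chooses the sign by Lemma 9, with
$$v=\bar{\mathbf b}_k/\max(c,|\bar{\mathbf b}_k|),\qquad w=\omega_k/c.$$
If $Kw>w_0$, it uses a fair random sign instead.

In the analysis, we include $\sigma_{k+1}$, but not $g_{k+1}$, in $\mathcal G_k$. Let $m_{k,i}$ and $\varsigma_{k,i}$ be the mean and standard deviation of $\sigma_{k+1}g_{k+1,i}$ given $\mathcal G_k$. The input to Lemma 8 is $\xi_{k+1,i}=(\sigma_{k+1}g_{k+1,i}-m_{k,i})/\varsigma_{k,i}$.

Put $\epsilon_k=1-c/\max(c,|\bar{\mathbf b}_k|)$. Lemma 9 gives
$$m_{k,i}\ge(1-\epsilon_k)\bar b_{k,i}-CK\omega_k^2,\qquad|\varsigma_{k,i}-1|\le CK\omega_k.$$
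These bounds also hold at the fair-sign steps, where $\bar b_{k,i}\le\omega_k\le CK\omega_k^2$.

By Azuma's inequality, $|\sum_k(\varsigma_{k,i}-1)\xi_{k+1,i}|\le CK^2\log^{3/2}N$, except with probability $\delta$. Combine this with Lemmas 5 and 8 and with $P(X_N<a)=\delta$. Outside an event of probability $CN\delta$, every row satisfies (8) and
$$(G\sigma)_i\ge a-CK^3\log^2N-\sum_k\epsilon_kb_k(W^i).$$
It remains to prove (11), which bounds the last sum by $C\log^2N$. The rows are now dependent, so we need a substitute for Bernstein's inequality.

**A one-step inequality.** Condition on $\mathcal G_k$. Let $f_i\in[0,1]$ be a function of $g_{k+1,i}$ and of the private randomness of row $i$, and put $\Sigma=\sum_if_i$. Let primes denote independent copies. Let the subscript $0$ refer to the product law of the entries and the private randomness. By Jensen's inequality and the density bounds of Lemma 9,
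$$Ee^{\Sigma-E\Sigma}\le E\cosh(\Sigma-\Sigma')\le1+9\Big(\prod_iE_0\cosh(f_i-f_i')-1\Big)\le\exp\Big(36\sum_i\operatorname{Var}f_i\Big).\tag{17}$$
The last step uses $\cosh y\le1+y^2$ for $|y|\le1$, the bound $\operatorname{Var}_0f_i\le2\operatorname{Var}f_i$, and $1+9(e^y-1)\le e^{9y}$.

**Proof of (11).** Fix $j$, and put
$$F=\omega_j^{-2}\,b_j^2\,\mathbf 1_{\{b_j\le\omega_j\}},\qquad F_k^i=E[F(W^i)\mid\mathcal G_k]\in[0,1].$$
For $0<\theta\le1/72$, let $\chi(y)=\theta y-36\theta^2y^2$. On $[0,1]$ we have $0\le\chi'\le\theta$. Given $\mathcal G_k$,
$$E\chi(F_{k+1}^i)=\chi(F_k^i)-36\theta^2\operatorname{Var}F_{k+1}^i,\qquad\operatorname{Var}\chi(F_{k+1}^i)\le\theta^2\operatorname{Var}F_{k+1}^i.$$
By properties 1 and 2, (17) applies to $f_i=\chi(F_{k+1}^i)$. Hence $\exp(\sum_i\chi(F_k^i))$ is a supermartingale. The same calculation for the independent initial segments bounds its initial expectation by $\exp(M\chi(EF))\le\exp(\theta c^2/\omega_j^2)$.

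Since $F_j^i\ge\bar b_{j,i}^2/\omega_j^2$, Markov's inequality gives, with probability at least $1-\delta$,
$$(1-36\theta)\,|\bar{\mathbf b}_j|^2\le c^2+\omega_j^2\log(1/\delta)/\theta.$$
Take $\theta=\omega_j\sqrt{\log(1/\delta)}$. If $\theta\le1/72$, this gives $\epsilon_j\le C\theta$. Otherwise $\epsilon_j\le1\le72\theta$. This proves (11), and Lemma 6 completes the proof for bounded entries.

**Unbounded entries.** For a law with an exponential moment, condition each entry on having absolute value at most $K$, a large multiple of $\log N$. This changes the law of $G$ by at most $N^{-D-1}$ in total variation. It changes the mean and variance by $O(N^{-3})$, so standardizing changes each $(G\sigma)_i$ by $o(1)$. Now apply the bounded case with $D+1$ in place of $D$. ∎
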